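\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\defeq}{\coloneqq}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Non-degeneracy for the fractional CKN equation]{A short proof of non-degeneracy for the fractional Caffarelli--Kohn--Nirenberg equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

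\begin{abstract}
The Euler--Lagrange equation of the fractional Caffarelli--Kohn--Nirenberg inequality reads
\[
\mathrm{P.V.}\int_{\R^n}\frac{U(x)-U(y)}{\abs{x}^\alpha\abs{x-y}^{n+2s}\abs{y}^\alpha}\dd y=\frac{U^{p-1}}{\abs{x}^{\beta p}}.
\]
De Nitti, Glaudo, and K\"onig proved that, for $\alpha\ge0$, all its non-negative solutions of finite energy are non-degenerate. We give a short and self-contained proof of this theorem in the full range of parameters.

A single reflection inequality shows that both the solution and the kernel of the linearized operator are radial. We then show that the quotient of any element of the kernel by the solution is monotone, which forces the kernel to be one-dimensional. The argument needs no extension problem, no spherical harmonics, and no asymptotic expansions.
\end{abstract}

\maketitle

\section{Introduction and main result}

The inequalities of Caffarelli, Kohn, and Nirenberg \cite{CKN} (CKN for short) connect those of Hardy and Sobolev by means of power weights. A fractional version was studied in \cite{GS,ADG,DGK}. Its sharp stability rests on the fact that the linearized equation has no solutions besides those generated by scaling. This fact is the first main theorem of De Nitti, Glaudo, and K\"onig \cite{DGK}, and our purpose is to prove it in a simpler way.

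\subsection{The fractional CKN equation}
Throughout, the parameters satisfy
\begin{equation}\label{parameters}
\begin{gathered}
n\ge1,\qquad 0<s<\min\Big\{1,\frac n2\Big\},\qquad 2<p<2^*_s\defeq\frac{2n}{n-2s},\\
0\le\alpha<\frac n2-s,\qquad \beta-\alpha=s-n\Big(\frac12-\frac1p\Big).
\end{gathered}
\end{equation}
Let $D^s_\alpha(\R^n)$ be the completion of $C_c^\infty(\R^n)$ for the norm
\[
\norm{u}_{D^s_\alpha}^2\defeq\iint\frac{(u(x)-u(y))^2}{\abs{x}^\alpha\abs{x-y}^{n+2s}\abs{y}^\alpha}\dd x\dd y .
\]
We consider the equation
\begin{equation}\label{CKN-eq}\tag{CKN-eq}
\mathcal L_{s,\alpha}U(x)\defeq\mathrm{P.V.}\int_{\R^n}\frac{U(x)-U(y)}{\abs{x}^\alpha\abs{x-y}^{n+2s}\abs{y}^\alpha}\dd y=\frac{U^{p-1}}{\abs{x}^{\beta p}} .
\end{equation}
Equations on $\R^n$ are meant in the weak sense, with test functions in $C_c^\infty(\R^n\setminus\{0\})$. Together with $U$, the functions $U_\lambda(x)\defeq\lambda^{\frac n2-s-\alpha}U(\lambda x)$, $\lambda>0$, solve \eqref{CKN-eq}.

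\subsection{Non-degeneracy for \texorpdfstring{$\alpha\ge0$}{non-negative alpha}}
The statement is \cite[Theorem 1.1]{DGK}. No minimality or symmetry of $U$ is assumed.

\begin{theorem}[Non-degeneracy]\label{thm:ckn}
Under \eqref{parameters}, let $U\in D^s_\alpha(\R^n)$ be non-negative and satisfy \eqref{CKN-eq}. Then every solution $\varphi\in D^s_\alpha(\R^n)$ of
\[
\mathcal L_{s,\alpha}\varphi=(p-1)\frac{U^{p-2}}{\abs{x}^{\beta p}}\varphi
\]
lies in the span of $\partial_\lambda|_{\lambda=1}U_\lambda$.
\end{theorem}

The proof in \cite{DGK} treats the radial part of $\varphi$ and the remainder separately.
\begin{itemize}
\item The remainder is excluded by a Hardy-type inequality. This relies on a strong maximum principle for distributions, spherical harmonics, and Loewner's theorem, as well as on the symmetry and regularity of $U$.
\item For the radial part, \cite{DGK} quotes Ao, DelaTorre, and Gonz\'alez \cite[Theorem 1.5]{ADG}. They work in dimension $n\ge2$ and use a Frobenius-type expansion together with a non-local Wronskian.
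\end{itemize}
The case $\alpha=0$, $n\ge2$ had been settled by Musina and Nazarov \cite{MN}, through the Caffarelli--Silvestre extension and the monotonicity formula of Frank, Lenzmann, and Silvestre \cite{FLS16}.

We use none of these results. Apart from textbook facts on Sobolev spaces and Riesz potentials, our only input is the ground state representation of Frank, Lieb, and Seiringer \cite{FLS08}. In particular, the symmetry of $U$ and the radial non-degeneracy are both proved below.

\subsection{Comments on the proof}
The reduction to radial functions is a compressed form of known ideas. We move planes in integral form, following Chen, Li, and Ou \cite{CLO}. When the plane reaches the origin, the same inequality produces a strict supersolution of the linearized equation on a half-space, and the Schur test excludes odd solutions. The supersolution is a directional derivative of the solution, as in \cite{MN,DGK}; see also \cite{FW}. Since we obtain it from Fatou's lemma, it need not be regular or integrable.

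The new part is the radial one. In the variable $t=\log\abs{x}$, also used in \cite{ADG}, the solution becomes a function $v$ on the line. If $\phi$ solves the linearized equation, then $f=\phi/v$ formally satisfies
\[
v(t)^{1-p}\,\mathrm{P.V.}\int_\R\big(f(t)-f(y)\big)v(y)J(t-y)\dd y=(p-2)f(t)
\]
for an explicit kernel $J$. This kernel decays at exponential rate at least $\frac n2+s$, while $v^{p-1}$ varies at exponential rate at most $(p-1)(\frac n2-s)$. The first rate exceeds the second exactly when $p<2^*_s$. As a result, the equation for $f'$ has an off-diagonal kernel of one sign. Its adjoint has the positive solution $v^p$, and so an inequality of Kato's type \cite{Kato} shows that $f'$ cannot change sign.

In probabilistic terms, the operator above is minus the generator of a stochastically monotone jump process. The link between stochastic monotonicity and monotone eigenfunctions is classical; see \cite{KK,Salez}. For diffusions, differentiating the generator and comparing $f$ with a primitive of $\abs{f'}$ are known devices; see \cite{BJ}. A monotone zero mode also appears in the recent work of Xia, Zhang, and Zhang \cite{XZZ} on the Choquard equation, where it comes from total positivity and a semigroup argument. For a class of fractional Schr\"odinger equations on the line, Jiang, Zeng, and Zhou \cite{JZZ} treat all positive solutions by a different method, based on convexity. To our knowledge, the monotone structure of the fractional CKN equation has not been observed before.

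\subsection{Structure of the paper}
Section~\ref{sec:hardy} rewrites the theorem in terms of the fractional Laplacian, and Section~\ref{sec:prelim} sets up the notation. Radial symmetry is proved in Section~\ref{sec:symmetry} and the monotonicity of the quotient in Section~\ref{sec:monotone}. Section~\ref{sec:proof} combines the two.

\section{The main result in the Hardy formulation}\label{sec:hardy}

Set
\begin{equation}\label{abtau}
a\defeq\frac n2-s,\qquad b\defeq\frac n2+s,\qquad \tau\defeq(\beta-\alpha)p=n-pa=b-(p-1)a\in(0,2s).
\end{equation}
Let $\dot H^s\defeq D^s_0(\R^n)\subset L^{2^*_s}(\R^n)$, with the norm $\norm{w}^2\defeq\norm{(-\Delta)^{s/2}w}_{L^2}^2=\frac12C_{n,s}\norm{w}_{D^s_0}^2$.

We use the following result \cite[Lemma 3.2, Proposition 4.1, and (4.3)]{FLS08}. There is a strictly increasing function $\kappa$ on $[0,a]$, with $\kappa(0)=0$, such that
\begin{equation}\label{gsr}
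\norm{w}^2-\kappa(\theta)\int\frac{w^2}{\abs{x}^{2s}}=\frac{C_{n,s}}2\,\big\lVert\abs{x}^\theta w\big\rVert_{D^s_\theta}^2
\qquad\text{for }\theta\in[0,a],\ w\in C_c^\infty(\R^n\setminus\{0\}).
\end{equation}
Put $\gamma\defeq\kappa(\alpha)$ and $\gamma_*\defeq\kappa(a)$, so that $0\le\gamma<\gamma_*$.

The space $C_c^\infty(\R^n\setminus\{0\})$ is dense in $D^s_\theta(\R^n)$ for $0\le\theta<a$, because a cut-off at scale $\eps$ around the origin has norm $O(\eps^{a-\theta})$. Thus \eqref{gsr} with $\theta=a$ gives the first of the inequalities
\begin{equation}\label{hardy}
\gamma_*\int\frac{w^2}{\abs{x}^{2s}}\le\norm{w}^2,\qquad \int\frac{\abs{w}^p}{\abs{x}^\tau}\le C\norm{w}^p\qquad\text{for }w\in\dot H^s.
\end{equation}
The second follows from the first by the inequalities of H\"older and Sobolev.

By \eqref{gsr} with $\theta=\alpha$, the map $u\mapsto\abs{x}^{-\alpha}u$ is an isomorphism of $D^s_\alpha(\R^n)$ onto $\dot H^s$. As in \cite[Section 2]{DGK}, the function $W\defeq C_{n,s}^{1/(p-2)}\abs{x}^{-\alpha}U$ solves
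\begin{equation}\label{H-eq}\tag{H-eq}
(-\Delta)^sW=G,\qquad G\defeq\gamma\abs{x}^{-2s}W+\abs{x}^{-\tau}W^{p-1}.
\end{equation}
After replacing $\varphi$ by $\abs{x}^{-\alpha}\varphi$, the linearized equation becomes
\begin{equation}\label{H-lin}\tag{H-lin}
(-\Delta)^s\varphi=V\varphi,\qquad V\defeq\gamma\abs{x}^{-2s}+(p-1)\abs{x}^{-\tau}W^{p-2},
\end{equation}
and $U_\lambda$ becomes $W_\lambda(x)\defeq\lambda^aW(\lambda x)$. By density and \eqref{hardy}, both equations can be tested with any element of $\dot H^s$. Theorem~\ref{thm:ckn} is trivial for $U\equiv0$, so it suffices to prove the following.

\begin{theorem}[Non-degeneracy, Hardy formulation]\label{thm:hardy}
Let $W\in\dot H^s\setminus\{0\}$ be non-negative and satisfy \eqref{H-eq}. Then the solutions $\varphi\in\dot H^s$ of \eqref{H-lin} are exactly the multiples of $\partial_\lambda|_{\lambda=1}W_\lambda$.
\end{theorem}

From now on, $W$ is as in this statement.

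\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Riesz potentials and reflections}
Let $\mathcal Ig\defeq c\,\abs{\,\cdot\,}^{-2a}*g$ be the Riesz potential, with $c>0$ chosen so that $\mathcal I$ inverts $(-\Delta)^s$ (see \cite[Chapter V]{Stein}). Suppose that $\int\abs{g\psi}\le C\norm{\psi}$ for all $\psi\in\dot H^s$. Then $\mathcal I\abs{g}<\infty$ a.e., and $\mathcal Ig$ is the unique solution in $\dot H^s$ of $(-\Delta)^sw=g$. To see this, test the equation with $\mathcal I\eta$, $\eta\in C_c^\infty(\R^n)$, and apply Fubini's theorem.

Given $e\in\Sph$ and $\ell\ge0$, let $\Sigma_\ell\defeq\{x\cdot e>\ell\}$, let $\sigma_\ell$ be the reflection across $\partial\Sigma_\ell$, and set
\[
K_\ell g(x)\defeq c\int_{\Sigma_\ell}\Big(\frac1{\abs{x-y}^{2a}}-\frac1{\abs{x-\sigma_\ell y}^{2a}}\Big)g(y)\dd y\qquad\text{for }x\in\Sigma_\ell .
\]
The kernel of $K_\ell$ is symmetric, strictly positive, and smaller than that of $\mathcal I$. Splitting $\R^n$ into the two half-spaces, we find
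\begin{equation}\label{reflection}
(\mathcal Ig)\circ\sigma_\ell-\mathcal Ig=K_\ell(g\circ\sigma_\ell-g)\qquad\text{in }\Sigma_\ell .
\end{equation}

\subsection{Radial functions}\label{ssec:radial}
For a function $u$ on $\R$, let $Tu(x)\defeq\abs{x}^{-a}u(\log\abs{x})$. Writing \eqref{gsr} with $\theta=a$ in polar coordinates gives, for $u\in C_c^\infty(\R)$,
\begin{equation}\label{line-form}
\frac1{\abs{\Sph}}\Big(\norm{Tu}^2-\gamma\int\frac{(Tu)^2}{\abs{x}^{2s}}\Big)
=m\int_\R u^2+\frac12\iint_{\R^2}\big(u(t)-u(y)\big)^2J(t-y)\dd t\dd y .
\end{equation}
Here $m\defeq\gamma_*-\gamma>0$ and
\[
J(z)\defeq e^{-b\abs{z}}S\big(e^{-\abs{z}}\big),\qquad S(r)\defeq C_{n,s}\int_{\Sph}\frac{\mathrm d\omega}{\abs{e_1-r\omega}^{n+2s}},
\]
where $\mathrm d\omega$ is the counting measure if $n=1$. The function $S$ is smooth on $[0,1)$ and comparable to $(1-r)^{-1-2s}$. It is also non-decreasing, being a spherical mean of the function $\abs{e_1-\cdot\,}^{-n-2s}$, which is subharmonic in the unit ball. Hence
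\begin{equation}\label{J}
J'\le-bJ\quad\text{on }(0,\infty),\qquad \int_\R z^2e^{a\abs{z}}J(z)\dd z<\infty .
\end{equation}

The right-hand side of \eqref{line-form} is the quadratic form of the Fourier multiplier $A$ with symbol
\[
m+\int_\R(1-\cos\xi z)J(z)\dd z,
\]
which is comparable to $(1+\abs{\xi})^{2s}$. Therefore $T$ is an isomorphism of $H^s(\R)$ onto the radial subspace of $\dot H^s$. An equation with radial data needs to be tested only with radial functions, and $\tau+pa=n$. So, for radial $W=Tv$ and $\varphi=T\phi$, equations \eqref{H-eq} and \eqref{H-lin} are equivalent to
\begin{align}
Av&=v^{p-1},\label{line-eq}\\
A\phi&=(p-1)v^{p-2}\phi.\label{line-lin}
\end{align}

\section{The solution and the kernel are radial}\label{sec:symmetry}

\begin{proposition}[Symmetry]\label{prop:symmetry}
The function $W$ is positive, radial, and radially non-increasing. Every solution $\varphi\in\dot H^s$ of \eqref{H-lin} is radial.
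\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{The reflection inequality.}
The measure $\mathrm d\mu\defeq W^p\abs{x}^{-\tau}\dd x$ is finite. By \eqref{hardy} and H\"older's inequality, for all measurable $E\subseteq\R^n$ and all $w\in\dot H^s$,
\begin{equation}\label{small}
\int_EVw^2\le\Big(\frac\gamma{\gamma_*}+C\mu(E)^{1-\frac2p}\Big)\norm{w}^2 .
\end{equation}
In particular, $\mathcal I(Vu)\in\dot H^s$ whenever $\int Vu^2<\infty$. Since $0\le G\le VW$, we have $W=\mathcal IG>0$ and $\varphi=\mathcal I(V\varphi)$.

Fix $e\in\Sph$. For $\ell>0$, let $D_\ell\defeq W\circ\sigma_\ell-W$. In $\Sigma_\ell$ we have $\abs{\sigma_\ell x}<\abs{x}$. Using \eqref{reflection}, $\gamma\ge0$, and the convexity of $z\mapsto z^{p-1}$, we obtain
\begin{equation}\label{key}
D_\ell=K_\ell(G\circ\sigma_\ell-G),\qquad G\circ\sigma_\ell-G\ge VD_\ell+R_\ell\qquad\text{a.e. in }\Sigma_\ell,
\end{equation}
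where $R_\ell\defeq\big(\abs{\sigma_\ell x}^{-\tau}-\abs{x}^{-\tau}\big)(W\circ\sigma_\ell)^{p-1}>0$.

\textbf{Step 2.} \emph{Moving the plane.}
Let $E_\ell\defeq\Sigma_\ell\cap\{D_\ell<0\}$ and $u\defeq-D_\ell\mathbf 1_{E_\ell}$, so that $0\le u\le W$. By \eqref{key}, $u\le w\defeq\mathcal I(Vu)$, and hence
\[
\norm{w}^2=\int Vuw\le\int_{E_\ell}Vw^2 .
\]
In view of \eqref{small}, there is $\delta>0$, independent of $\ell$, such that $\mu(E_\ell)<\delta$ forces $w=0$, and thus $\abs{E_\ell}=0$.

It follows that $\Lambda\defeq\{\ell>0:\abs{E_\ell}=0\}$ contains all large $\ell$. The map $\ell\mapsto D_\ell$ is continuous into $L^{2^*_s}(\R^n)$, so $\Lambda$ is closed in $(0,\infty)$. It is also open. Indeed, if $\ell\in\Lambda$, then $D_\ell\ge K_\ell R_\ell>0$ a.e.\ in $\Sigma_\ell$; as $\ell'\to\ell$, we have $D_{\ell'}\to D_\ell$ in $\mu$-measure, and so $\mu(E_{\ell'})\to0$. Therefore $\Lambda=(0,\infty)$.

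Now \eqref{key} gives $G\circ\sigma_\ell\ge G$ a.e.\ in $\Sigma_\ell$, so $\mathcal IG(\sigma_\ell x)\ge\mathcal IG(x)$ at every $x\in\Sigma_\ell$. Whenever $\abs{y}<\abs{x}$, there are $e$ and $\ell>0$ with $x\in\Sigma_\ell$ and $y=\sigma_\ell x$; hence $\mathcal IG(y)\ge\mathcal IG(x)$. Thus $W$ agrees a.e.\ with a radial non-increasing function.

\textbf{Step 3.} \emph{The plane reaches the origin.}
Monotone functions are differentiable a.e., and $\abs{\sigma_\ell x}=\abs{x-2\ell e}$. So, as $\ell\to0$, we have a.e.\ in $\Sigma_0$
\[
\frac{D_\ell}{2\ell}\to h\defeq-\partial_eW\in[0,\infty),\qquad
\frac{R_\ell}{2\ell}\to R\defeq\tau\,\frac{x\cdot e}{\abs{x}^{\tau+2}}\,W^{p-1}>0 .
\]
Fatou's lemma in \eqref{key} yields $h\ge K_0(Vh+R)$. In particular, $h>0$ a.e.

Let $\psi\defeq\varphi\circ\sigma_0-\varphi$. Since $V$ is radial, \eqref{reflection} gives $\psi=K_0(V\psi)$ in $\Sigma_0$. By the Cauchy--Schwarz inequality,
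\[
\psi^2\le K_0(Vh)\,K_0\Big(\frac{V\psi^2}h\Big)\le h\,K_0\Big(\frac{V\psi^2}h\Big).
\]
We multiply by $(Vh+R)/h$, integrate, and use Tonelli's theorem:
\[
\int_{\Sigma_0}V\psi^2+\int_{\Sigma_0}\frac Rh\psi^2\le\int_{\Sigma_0}\frac{V\psi^2}h\,K_0(Vh+R)\le\int_{\Sigma_0}V\psi^2<\infty .
\]
Hence $\psi=0$. As $e$ is arbitrary and reflections generate the orthogonal group, $\varphi$ is radial.
\end{proof}

\section{The quotient by the solution is monotone}\label{sec:monotone}

We can now write $W=Tv$, where $v\in H^s(\R)$ is a positive solution of \eqref{line-eq}. In this section all function spaces are on $\R$, and $[t,y]$ denotes the interval between $t$ and $y$, in either order. The heart of the proof is the following statement.

\begin{proposition}[Monotone quotient]\label{prop:monotone}
If $\phi\in H^s$ solves \eqref{line-lin}, then $\phi/v$ is monotone on $\R$.
\end{proposition}

We first collect what we need to know about $v$.

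\begin{lemma}\label{lem:v}
\begin{enumerate}
\item The function $\log v$ is Lipschitz, and $\rho\defeq v'/v$ satisfies $\abs{\rho}\le a$. In particular, $v,v^{p-1}\in H^1$ and $v(\pm\infty)=0$.
\item If $\phi\in L^2$ solves \eqref{line-lin}, then $\phi,A\phi\in H^1$. This applies to $\phi=v'$.
\item If $F\in H^1_{\mathrm{loc}}$ and $vF'\in L^2$, then $vF\in H^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $J$ is even, $v(-\,\cdot\,)$ also solves \eqref{line-eq}. By Proposition~\ref{prop:symmetry}, applied to both solutions, $e^{-at}v(t)$ and $e^{-at}v(-t)$ are non-increasing. This says that $\log v$ is $a$-Lipschitz. The rest follows from $v\in L^2$.

(2) By (1), $v^{p-2}$ is bounded and Lipschitz, so multiplication by it preserves $H^r$ for $0\le r\le1$. Since $A^{-1}$ gains $2s$ derivatives, finitely many applications of \eqref{line-lin} give the claim. Differentiating \eqref{line-eq} shows that $v'$ solves \eqref{line-lin}.

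(3) As $(vF)'=\rho vF+vF'$, it is enough to show that $vF\in L^2$. Let $F_k$ be the truncation of $F$ at the levels $\pm k$. Test \eqref{line-eq} with $vF_k^2\in H^1$, and use the elementary inequality $(X-Y)(X\xi^2-Y\eta^2)\ge-XY(\xi-\eta)^2$. This gives
\[
\int(m-v^{p-2})v^2F_k^2\le\frac12\iint v(t)v(y)\big(F_k(t)-F_k(y)\big)^2J(t-y)\dd t\dd y .
\]
By (1), $v(t)v(y)\le e^{a\abs{t-y}}v^2$ on $[t,y]$, so
\[
v(t)v(y)\big(F_k(t)-F_k(y)\big)^2\le\abs{t-y}\,e^{a\abs{t-y}}\int_{[t,y]}(vF')^2 .
\]
Hence the double integral is at most $\norm{vF'}_{L^2}^2\int z^2e^{a\abs{z}}J(z)\dd z$, which is finite by \eqref{J}. Since $v^{p-2}\le m/2$ outside a compact set and $F$ is locally bounded, we conclude by letting $k\to\infty$.
\end{proof}

We shall use repeatedly that multiplication maps $H^1\times H^1$ continuously into $W^{1,1}$, and that the derivative of a function in $W^{1,1}$ has integral zero.

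\begin{proof}[Proof of Proposition~\ref{prop:monotone}]
Let $f\defeq\phi/v$ and $F(t)\defeq\int_0^t\abs{f'}$. Since $vf'=\phi'-\rho\phi\in L^2$, Lemma~\ref{lem:v} shows that both $\phi$ and $\Phi\defeq vF$ belong to $H^1$. Our goal is to prove that the continuous function
\[
\Theta(t,y)\defeq\int_{[t,y]}\abs{f'}-\Big\lvert\int_{[t,y]}f'\Big\rvert\ge0
\]
vanishes identically, for then $f'$ does not change sign.

\textbf{Step 1.} \emph{Differentiating the operator.}
For $\eps>0$, let $j(z)=j_\eps(z)\defeq J(\abs{z}+\eps)$. This kernel is even and Lipschitz, $j,j'\in L^1$, and $j_\eps\nearrow J$ as $\eps\searrow0$. By \eqref{J},
\begin{equation}\label{j}
-\sgn(z)\,j'(z)\ge b\,j(z).
\end{equation}
Let $A_\eps u\defeq(m+\int j)u-j*u$. The symbols of these bounded self-adjoint operators increase to the symbol of $A$. Hence $A_\eps u\to Au$ in $H^1$ whenever $u,Au\in H^1$.

For $u\in H^1$, define
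\[
N_\eps u\defeq vA_\eps u-uA_\eps v\in W^{1,1},\qquad M_\eps u\defeq(N_\eps u)'-p\rho N_\eps u\in L^1 .
\]
Writing $u=vg$, we have $N_\eps u=v\,[\,g\,(j*v)-j*u\,]$. The product rule gives
\begin{align}
M_\eps u(t)&=\big(v\,(j*v)\,g'\big)(t)+\int\big(g(t)-g(y)\big)v(t)v(y)\big[j'(t-y)-(p-1)\rho(t)j(t-y)\big]\dd y\notag\\
&=\big(v\,(j*v)\,g'\big)(t)-\int k_\eps(t,y)\Big(\int_{[t,y]}g'\Big)\dd y,\label{M}
\end{align}
where
\[
k_\eps(t,y)\defeq-\sgn(t-y)\,v(t)v(y)\big[j'(t-y)-(p-1)\rho(t)j(t-y)\big].
\]
The integrals converge absolutely, because $u$ and $v$ are bounded. The decisive point is that, by \eqref{j}, $\abs{\rho}\le a$, and \eqref{abtau},
\begin{equation}\label{sign}
k_\eps(t,y)\ge\big(b-(p-1)a\big)v(t)v(y)j(t-y)=\tau\,v(t)v(y)j(t-y)>0 .
\end{equation}

\textbf{Step 2.} \emph{Kato's inequality.}
Let $\chi\defeq\sgn f'$ and apply \eqref{M} to $\phi$ and to $\Phi$. In $\chi M_\eps\phi-M_\eps\Phi$ the local terms cancel, since $\chi f'=F'$, and we are left with
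\[
(\chi M_\eps\phi-M_\eps\Phi)(t)=\int k_\eps(t,y)\Big(\int_{[t,y]}\abs{f'}-\chi(t)\int_{[t,y]}f'\Big)\dd y .
\]
The expression in parentheses is at least $\Theta(t,y)$. Integrating in $t$ and using \eqref{sign}, we get
\begin{equation}\label{kato}
\tau\iint v(t)v(y)\,j_\eps(t-y)\,\Theta(t,y)\dd t\dd y\le\int\chi M_\eps\phi-\int M_\eps\Phi .
\end{equation}

\textbf{Step 3.} \emph{The two terms on the right have the same limit.}
By Lemma~\ref{lem:v} and equations \eqref{line-eq} and \eqref{line-lin},
\[
N_\eps\phi\to vA\phi-\phi Av=(p-2)v^pf\qquad\text{in }W^{1,1}.
\]
Hence $M_\eps\phi\to(p-2)v^pf'$ in $L^1$, and
\[
\int\chi M_\eps\phi\to(p-2)\int v^p\abs{f'} .
\]
For the second term, the symmetry of $A_\eps$ gives
\[
\int M_\eps\Phi=-p\int\rho N_\eps\Phi=-p\int\Phi\,\big(A_\eps v'-\rho A_\eps v\big).
\]
Here $A_\eps v'-\rho A_\eps v$ converges in $L^2$ to $Av'-\rho Av=(p-2)v^{p-2}v'$. Since $v^pF=v^{p-1}\Phi\in W^{1,1}$, we may integrate by parts to obtain
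\[
\int M_\eps\Phi\to-(p-2)\int(v^p)'F=(p-2)\int v^p\abs{f'} .
\]
So the right-hand side of \eqref{kato} tends to zero. The left-hand side is non-negative and does not decrease as $\eps\searrow0$, so it vanishes. Therefore $\Theta\equiv0$.
\end{proof}

\begin{remark}[Log-concavity]
For $\phi=v'$, Proposition~\ref{prop:monotone} says that $v'/v$ is monotone. As $v$ vanishes at $\pm\infty$, it follows that $v$ is log-concave. Equivalently, $\log U$ is a concave function of $\log\abs{x}$.
\end{remark}

\section{Non-degeneracy of positive solutions}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardy}]
Since $W_\lambda=T\big(v(\,\cdot+\log\lambda)\big)$, we have $\partial_\lambda|_{\lambda=1}W_\lambda=Tv'$. By Lemma~\ref{lem:v}, this function belongs to $\dot H^s$ and solves \eqref{H-lin}. It is not zero, as $v$ is not constant.

Conversely, let $\varphi\in\dot H^s$ solve \eqref{H-lin}. By Proposition~\ref{prop:symmetry} and Section~\ref{ssec:radial}, $\varphi=T\phi$ for a solution $\phi\in H^s(\R)$ of \eqref{line-lin}. After subtracting a multiple of $v'$, we may assume that $\int v^{p-2}v'\phi=0$. Then $f\defeq\phi/v$ satisfies
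\[
\int v^pf'=-p\int v^{p-2}v'\phi=0 .
\]
By Proposition~\ref{prop:monotone}, $f'$ does not change sign, so $f$ is constant. Inserting $\phi=fv$ into \eqref{line-lin} gives $(p-2)fv^{p-1}=0$. Hence $\phi=0$. This proves Theorem~\ref{thm:hardy}, and with it Theorem~\ref{thm:ckn}.
\end{proof}

\end{document}
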